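\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dt}{\mathfrak{d}_t}
\newcommand{\dw}{\mathfrak{d}_\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

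\title{Maximum Principle for Fully Nonlinear Reflected Backward SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a maximum principle for the difference of a viscosity subsolution and a viscosity supersolution of a fully nonlinear backward stochastic partial differential equation, with or without obstacles, on an arbitrary open set. The nonlinearity depends on the Hessian of the solution and on the gradient of its martingale integrand. It may be degenerate, it need not be convex or concave, and it is only predictable in $(\omega,t)$. We deduce existence and uniqueness of solutions, and stability under convergence of the coefficients in measure. As an application, zero-sum games of control and stopping with random coefficients and a diffusion controlled by both players have a value under Isaacs' condition.
\end{abstract}

\section{Introduction}

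Fix a horizon $T>0$, an open set $\cO\subset\bR^n$ and an $m$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\cF,\bP)$, and write $(\cF_t)$ for the augmented filtration of $W$. We study the fully nonlinear reflected backward stochastic partial differential equation (RBSPDE)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-du=F(t,x,u,\nabla u,D^2u,v,\nabla v)\,dt+\mu^+(dt,x)-\mu^-(dt,x)-v\cdot dW_t,\\
&\xi\le u\le\hat\xi,\qquad \int_Q(u-\xi)\,d\mu^+=\int_Q(\hat\xi-u)\,d\mu^-=0,\\
&u=G\quad\text{on }\partial_pQ,
\end{aligned}\right.
\end{equation}
where $Q=[0,T]\times\overline\cO$ and $\partial_pQ=(\{T\}\times\overline\cO)\cup([0,T]\times\partial\cO)$. The nonlinearity $F$, the Dirichlet datum $G$ and the obstacles $\xi,\hat\xi$ are random, and either obstacle may be absent. The main example is the Isaacs operator
\begin{equation}\label{isaacs}
F(t,x,r,p,P,z,N)=\inf_\gamma\sup_\theta\Big\{\tfrac12(\sigma\sigma^\top+\bar\sigma\bar\sigma^\top):P+\sigma:N+b\cdot p+f(r,z+\sigma^\top p,\bar\sigma^\top p)\Big\},
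\end{equation}
in which $\sigma,\bar\sigma,b,f$ all depend on $(\omega,t,x,\theta,\gamma)$.

Nonlinear backward SPDEs (BSPDEs) were introduced by Peng \cite{P92} as the dynamic programming equations of control problems with random coefficients. He solved the semilinear case and later asked for a theory of viscosity solutions \cite{P99}. Optimal stopping adds an obstacle to the equation, and a second player destroys its concavity.

For super-parabolic equations in divergence form, Qiu and Wei \cite{QW} constructed weak solutions of the obstacle problem. Qiu and Tang \cite{QT} proved a maximum principle by De Giorgi's iteration, and Fu, Horst and Qiu \cite{FHQ} extended it to reflected equations on general domains. Their paper is our starting point. Schauder estimates for linear and semilinear equations with random coefficients are due to Li, Tang and Ye \cite{LTY}. These works use energy estimates, which are not available for \eqref{isaacs}.

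Qiu \cite{Q18} introduced viscosity solutions of stochastic Hamilton--Jacobi--Bellman equations, and recently developed their existence and uniqueness theory \cite{Q26}. That theory concerns the concave equations of optimal control. For games, Qiu and Zhang \cite{QZ} showed that the upper and lower values are viscosity solutions of stochastic Isaacs equations, and obtained uniqueness under additional restrictions on the diffusion coefficient. For path-dependent PDEs, Ren, Touzi and Zhang \cite{RTZ} proved comparison without convexity, assuming uniform continuity in the path. We know of no comparison principle for general nonconvex BSPDEs whose coefficients are merely measurable in $\omega$.

Our main result, Theorem \ref{MP}, is such a principle. It requires only that $F$ be predictable, be Lipschitz in the solution variables, and satisfy the analogue of the structure condition of Crandall, Ishii and Lions \cite{CIL}. Neither super-parabolicity nor a control representation is used. The notion of subsolution is a weak one: for a continuous field it is enough that strict classical supersolutions cannot touch it from above (Lemma \ref{cons}). From the maximum principle we obtain existence and uniqueness (Theorem \ref{EU}) and stability (Theorem \ref{stab}). We also extend the theorem of Fleming and Souganidis \cite{FS} on the value of a game to predictable coefficients (Theorem \ref{game}); compare \cite{PZ,PTZ,Z} for coefficients that are continuous in the path.

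The proof approximates $F$ by a function of finitely many Wiener integrals and absorbs the error in a backward SDE, as in \cite{Q18}. It then passes to finite dimensions by taking suprema over paths, in the spirit of \cite{RTZ}. The difficulty is that the approximation error is multiplied by $v$ and $\nabla v$. These are derivatives in the direction of the noise, and the usual bounds for them blow up as the approximation improves. We show that doubling the space variable produces a coercive term in $\nabla v$, even for degenerate equations, whose size does not depend on the approximation; see \eqref{gain}. A small convex change of the unknown, a device familiar from quadratic equations \cite{K}, does the same for $v$.

Two limitations should be noted. As is usual for viscosity solutions, we characterize $u$ alone and do not construct $v$ or $\mu^\pm$. Moreover, we need continuity in $x$, so our results do not contain those of \cite{FHQ,QT}, where the coefficients are only measurable in $x$.

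Section 2 collects notation and assumptions. Section 3 defines solutions and derives existence, uniqueness and stability from the maximum principle, which is proved independently in Section 4. Section 5 treats games, and the appendix contains auxiliary lemmas.

\section{Preliminaries and standing assumptions}

We write $E_t=E[\,\cdot\,|\cF_t]$, $A:B=\tr(A^\top B)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and denote by $\mathscr P$ the predictable $\sigma$-algebra. Vectors and matrices carry the Euclidean norm, and $\mathbb S^n$ is the space of symmetric $n\times n$ matrices. The last five arguments of $F$ form a point
\[
J=(r,p,P,z,N)\in\mathbb J:=\bR\times\bR^n\times\mathbb S^n\times\bR^m\times\bR^{n\times m},\qquad |J|:=|r|+|p|+|P|+|z|+|N|.
\]
A \emph{field} is a bounded real function on $\Omega\times Q$ whose restriction to $\Omega\times[0,t]\times\overline\cO$ is $\cF_t\otimes$Borel measurable for every $t$. Continuity and semicontinuity of a field refer to almost all of its paths on $Q$. An inequality between fields on a random set is required at all points of that set, outside a single $\bP$-null set. Convergence \emph{ucp} means uniform convergence on compact subsets of $Q$, in probability.

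\begin{assumption}
The following hold for all $(\omega,t)$, with constants $L,M\ge1$.
\begin{itemize}
\item[$(\cA_1)$] $F$ is predictable in $(\omega,t)$, continuous in $(x,J)\in\overline\cO\times\mathbb J$ and nonincreasing in $r$, and
\[
|F(t,x,0)|\le L,\qquad |F(t,x,J)-F(t,x,J')|\le L|J-J'|.
\]
\item[$(\cA_2)$] If $B\in\mathbb S^m$ and $\left(\begin{smallmatrix}P-P'&N-N'\\(N-N')^\top&B\end{smallmatrix}\right)\le0$, then
\[
F(t,x,r,p,P,z,N)-F(t,x,r,p,P',z,N')+\tfrac12\tr B\le0.
\]
\item[$(\cA_3)$] There is a deterministic, concave, nondecreasing function $\varpi\ge0$ with $\varpi(0+)=0$ such that, whenever $\alpha>0$, $B\in\mathbb S^m$ and
\begin{equation}\label{matrix}
Pe\cdot e-P'e'\cdot e'+2(e\cdot Nk-e'\cdot N'k)+Bk\cdot k\le\alpha|e-e'|^2\quad\text{for all }e,e'\in\bR^n,\ k\in\bR^m,
\end{equation}
we have
\begin{multline*}
F(t,x,r,p,P,z,N)-F(t,x',r,p,P',z,N')+\tfrac12\tr B\\
\le\varpi\big(\alpha|x-x'|^2+|x-x'|(1+|r|+|p|+|z|)\big).
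\end{multline*}
\item[$(\cA_4)$] $\xi\le G\le\hat\xi$ are continuous fields bounded by $M$.
\item[$(\cA_5)$] For each $(t_0,x_0)\in\partial_pQ$ there are arbitrarily small $\rho>0$ and deterministic $C^2$ functions $\psi$ with $\psi(t_0,x_0)=0$ such that, on $Q\cap\{|t-t_0|\vee|x-x_0|\le\rho\}$,
\[
\psi\ge0,\qquad \partial_t\psi+F(t,x,-M,\nabla\psi,D^2\psi,0,0)\le0,\qquad \psi\ge2M\ \text{ where }|t-t_0|\vee|x-x_0|=\rho.
\]
\end{itemize}
\end{assumption}

\begin{remark}\label{rem}
(1) For $F=a:P+\sigma:N$, condition $(\cA_2)$ is the degenerate parabolicity $2a\ge\sigma\sigma^\top$. Monotonicity in $r$ can always be arranged by passing to $e^{Lt}u$.

(2) The inequalities in $(\cA_1)$--$(\cA_3)$ hold for \eqref{isaacs} if, uniformly in $(\omega,t,\theta,\gamma)$, the functions $\sigma,\bar\sigma,b$ are bounded and Lipschitz in $x$, and $f$ is Lipschitz in $x$ and its three displayed arguments, nonincreasing in $r$, and bounded when these three arguments vanish. To check $(\cA_3)$, insert in \eqref{matrix} the $i$th columns of $\sigma(x)$ and $\sigma(x')$ with $k$ the $i$th unit vector, then the columns of $\bar\sigma(x)$ and $\bar\sigma(x')$ with $k=0$, and add. The same choices with $x=x'$ give $(\cA_2)$. Infima and suprema preserve the inequalities.

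(3) The maximum principle does not use $(\cA_5)$. This condition always holds at $t_0=T$, with $\psi=2M\rho^{-2}|x-x_0|^2+C(T-t)$, so it is void for $\cO=\bR^n$. It holds at $x_0\in\partial\cO$ if a closed ball with center $x_1$ and radius $r_1$ meets $\overline\cO$ only at $x_0$, and $F$ increases by at least $\lambda\tr P'$ when $P'\ge0$ is added to $P$, for a constant $\lambda>0$. Take $\psi=2M\rho^{-2}(t-t_0)^2+C(e^{-cr_1^2}-e^{-c|x-x_1|^2})$, with $c$ and then $C$ large.

(4) For $\cO=\bR^n$ only $G(T,\cdot)$ matters. Every $\cF_T$-measurable function $G_T$ that is continuous in $x$ and lies between $\xi(T,\cdot)$ and $\hat\xi(T,\cdot)$ is admissible: truncate the continuous version of $E_t[G_T(x)]$ at the obstacles.
\end{remark}

A \emph{test field} is a field $\varphi(t,x)=\psi(x,S_t)$, where $\psi$ is a deterministic $C^2$ function and $S$ is a finite-dimensional It\^o process, $dS=\dot S\,dt+\check S\,dW$ with $\int_0^T(|\dot S|+|\check S|^2)\,dt<\infty$ a.s. Test fields form a vector space. It\^o's formula gives $d\varphi=\dt\varphi\,dt+\dw\varphi\cdot dW$, and we set
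\[
J\varphi=(\varphi,\nabla\varphi,D^2\varphi,\dw\varphi,\nabla\dw\varphi),\qquad \bF\varphi=\dt\varphi+F(t,x,J\varphi).
\]
We localize with the times $\varrho_k=T\wedge\inf\{t:|S_t|+\int_0^t(|\dot S|+|\check S|^2)\,ds\ge k\}$, for which $\bP(\varrho_k<T)\to0$. For $t<\varrho_k$ and $x,x'$ in a given bounded set,
\begin{equation}\label{loc}
\begin{gathered}
|J\varphi(t,x)|\le C_k(1+|\check S_t|),\\
|(\dt\varphi,J\varphi)(t,x)-(\dt\varphi,J\varphi)(t,x')|\le(1+|\dot S_t|+|\check S_t|^2)\,\varpi_k(|x-x'|),
\end{gathered}
\end{equation}
with a deterministic bounded modulus $\varpi_k$. If $X$ is an It\^o process with bounded coefficients and $\pi=\{t_i\}$ is a partition of $[t,T]$ with mesh $|\pi|$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{osc}
E_t\big[(\osc_\pi X)^4\big]\le C|\pi|,\qquad \osc_\pi X:=\max_i\sup_{t_i\le s\le t_{i+1}}|X_s-X_{t_i}|.
\end{equation}

Random errors will be absorbed as follows. Let $D\ge0$ be bounded and $\cF_T$-measurable, and let $\eta\ge0$ be predictable with $\int_0^T\eta^2dt$ bounded. Denote by $Y=\cY[D,\eta]$ the solution of
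\[
Y_t=D+\int_t^T(L|Z_s|+\eta_s)\,ds-\int_t^TZ_s\cdot dW_s .
\]
By Girsanov's theorem and the standard $L^2$ estimate,
\begin{equation}\label{Y1}
E_t[D]\le Y_t\le\Big\|D+\int_0^T\eta\,ds\Big\|_{L^\infty},\qquad E\sup_tY_t^2\le C(L,T)\,E\Big[D^2+\int_0^T\eta^2dt\Big].
\end{equation}
In particular $Y$ is a nonnegative test field. We also have
\begin{align}
&Y\ge g\quad\text{for every field $g$ with }\sup_Qg\le D,\label{Y2}\\
&\bF(\varphi+Y)\le\bF\varphi-\eta\quad\text{for every test field }\varphi.\label{Y3}
\end{align}
For \eqref{Y2}, the supremum of $g$ up to time $q$ is $\cF_q$-measurable, hence at most $E_q[D]\le Y_q$. Use this for rational $q$ and for $q=T$, together with the continuity of $Y$. Inequality \eqref{Y3} follows from $(\cA_1)$.

\section{Existence and uniqueness of viscosity solution to RBSPDE \eqref{eq}}

A \emph{cylinder} is a random set
\[
\cC=\{(\omega,t,x)\in\Omega\times[0,T]\times\overline\Pi:\ s<t\le\tau(\omega)\},
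\]
where $s\in\bR$, $\tau\le T$ is a stopping time and $\Pi\subset\cO$ is bounded and open. Negative $s$ are allowed so that time $0$ is covered. The parabolic boundary $\partial_p\cC$ consists of the points of $\cC$ with $t=\tau$ or $x\in\partial\Pi$. Note that $\cC\cap\partial_pQ\subset\partial_p\cC$. Inequalities for $\bF\varphi$ on $\cC$ are understood for $\bP\otimes dt$-a.e.\ $(\omega,t)$ and all $x$.

\begin{definition}\label{def}
A test field $\varphi$ is an \emph{upper barrier} on $\cC$ if $\bF\varphi\le0$ and $\varphi\ge\xi$ on $\cC$. It is a \emph{lower barrier} on $\cC$ if $\bF\varphi\ge0$ and $\varphi\le\hat\xi$ on $\cC$.
\begin{itemize}
\item[(1)] An upper semicontinuous field $u\le\hat\xi$ is a \emph{subsolution} if, for every cylinder $\cC$ and every upper barrier $\varphi$ on it, $u\le\varphi$ on $\partial_p\cC$ implies $u\le\varphi$ on $\cC$.
\item[(2)] A lower semicontinuous field $w\ge\xi$ is a \emph{supersolution} if, for every cylinder $\cC$ and every lower barrier $\varphi$ on it, $w\ge\varphi$ on $\partial_p\cC$ implies $w\ge\varphi$ on $\cC$.
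\item[(3)] A \emph{viscosity solution} of \eqref{eq} is a field that is both, and equals $G$ on $\partial_pQ$.
\end{itemize}
\end{definition}

Replacing $(u,F(J),\xi,\hat\xi,G)$ by $(-u,-F(-J),-\hat\xi,-\xi,-G)$ exchanges (1) and (2) and preserves $(\cA_1)$--$(\cA_4)$. We understand $(\cA_5)$ to be imposed on both $F(J)$ and $-F(-J)$; the examples in Remark \ref{rem}(3) serve for both. Every statement about subsolutions then has a counterpart for supersolutions.

The next lemma, proved in the appendix, shows that classical solutions are viscosity solutions, and that the definition follows from the familiar one by touching.

\begin{lemma}\label{cons}
\begin{itemize}
\item[(1)] If test fields $\chi,\varphi$ satisfy $\bF\chi\ge0\ge\bF\varphi$ on $\cC$ and $\chi\le\varphi$ on $\partial_p\cC$, then $\chi\le\varphi$ on $\cC$.
\item[(2)] Let $u\le\hat\xi$ be a continuous field. Suppose that $\varphi>u$ on $\cC\setminus\partial_p\cC$ whenever a test field $\varphi$ satisfies $\varphi\ge u$, $\bF\varphi\le-c$ and $\varphi\ge\xi+c$ on a cylinder $\cC$, for some constant $c>0$. Then $u$ is a subsolution.
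\end{itemize}
\end{lemma}

Part (2) involves only pathwise contact, which is a special case of the contact in conditional mean used in \cite{EKTZ,Q18}. Part (1) shows that the problem without a lower obstacle is included. Indeed, for $\xi=-M_0-L(T-t)$ with $M_0$ large we have $\bF\xi\ge0$, so the constraint $\varphi\ge\xi$ follows from $\varphi\ge u\ge\xi$ on $\partial_p\cC$. The upper obstacle is removed in the same way.

\begin{theorem}\label{EU}
Under $(\cA_1)$--$(\cA_5)$, the RBSPDE \eqref{eq} has exactly one viscosity solution.
\end{theorem}

We use Perron's method \cite{I}, with the countable selection and Dini argument of Bayraktar and S\^irbu \cite{BSi,S}. We formulate it so that it also replaces the half-relaxed limits of \cite{BSo}.

\begin{definition}
A family $\cW$ of continuous fields $w$ with $\xi\le w\le\hat\xi$ on $Q$ and $w\ge G$ on $\partial_pQ$ is an \emph{upper class} if it has the following two properties.
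\begin{itemize}
\item[(i)] It contains $\hat\xi$ and is closed under finite minima.
\item[(ii)] Let $w\in\cW$, and let $\varphi$ be an upper barrier on $\cC$ with $\varphi\ge w$ on $\partial_p\cC\setminus\partial_pQ$ and $\varphi\ge G$ on $\cC\cap\partial_pQ$. Put $\tilde w=w\wedge\varphi$ on $\cC$ and $\tilde w=w$ elsewhere. If $\tilde w$ is continuous, then $\tilde w\in\cW$.
\end{itemize}
\end{definition}

\begin{lemma}\label{perron}
An upper class $\cW$ contains a decreasing sequence $(w_k)$ whose limit, denoted by $\inf\cW$, lies below every member of $\cW$. This limit is a subsolution, and $\inf\cW\le G$ on $\partial_pQ$.
\end{lemma}

\begin{proof}
Since $\cF_T$ is countably generated up to null sets, $\cW$ is separable for ucp convergence. Let $w_k$ be the successive minima of a dense sequence, and let $u=\lim w_k$. Then $u$ is upper semicontinuous. Each $w\in\cW$ is an a.s.\ locally uniform limit of members of the dense sequence, so $u\le w$.

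Let $\varphi$ be an upper barrier on $\cC$ with $u\le\varphi$ on $\partial_p\cC$, and let $\epsilon>0$. The sections of $\partial_p\cC\cap\{t\ge s+\epsilon\}$ are compact. By Dini's theorem, the supremum $D_k$ of $(w_k-\varphi)^+$ over this set decreases to $0$ a.s. Choose a smooth nonincreasing $\lambda_\epsilon(t)$ that equals $M+\|\varphi\|_\infty$ for $t\le s+\epsilon$ and vanishes for $t\ge s+2\epsilon$. By \eqref{Y2} and \eqref{Y3},
\[
\varphi_k=\varphi+\cY[D_k,0]+\lambda_\epsilon
\]
is an upper barrier on $\cC\cap\{t>s+\epsilon\}$. It dominates $w_k$ on the parabolic boundary of this cylinder and at $t=s+\epsilon$. Hence (ii) applies, and $u\le\varphi+\cY[D_k,0]$ on $\cC\cap\{t\ge s+2\epsilon\}$. Let $k\to\infty$, using \eqref{Y1}, and then $\epsilon\to0$. This shows that $u$ is a subsolution.

Now fix $R>0$, $\epsilon\in(0,1)$ and $(t_0,x_0)\in\partial_pQ$ with $|x_0|\le R$. Take $\rho<\epsilon$ and $\psi$ from $(\cA_5)$, and let $D$ be the maximum of $M+G$ on the box appearing there. The field $\varphi=\psi-M+\cY[D,0]$ is an upper barrier on the cylinder with $s=t_0-\rho$, $\tau=(t_0+\rho)\wedge T$ and $\Pi=\cO\cap B_\rho(x_0)$. It satisfies $\varphi\ge G$ on the box and $\varphi\ge M$ where $|t-t_0|\vee|x-x_0|=\rho$. Property (ii) with $w=\hat\xi$ gives $u\le\varphi$ on this cylinder.

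Let $O_\epsilon$ be the largest oscillation of $G$ between points of $Q\cap\{|x|\le R+1\}$ at distance at most $4\epsilon$. Then $D\le M+G(t,x)+O_\epsilon$ for $(t,x)$ in the box. Comparison for BSDEs on $[t,T]$ yields $u\le G+\psi+\cY[O_\epsilon,0]$ on the cylinder. Finitely many of the neighborhoods $\{\psi<\epsilon\}$ of the points $(t_0,x_0)$ cover $\partial_pQ\cap\{|x|\le R\}$. So $u\le G+\epsilon+\cY[O_\epsilon,0]$ on this set, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EU}]
Uniqueness follows from Theorem \ref{MP}. Let $\cW$ consist of the continuous supersolutions $w\le\hat\xi$ with $w\ge G$ on $\partial_pQ$. Property (i) is immediate from Definition \ref{def}.

For (ii), let $\chi$ be a lower barrier on a cylinder $\cC'$ with $\chi\le\tilde w$ on $\partial_p\cC'$. Since $\tilde w\le w$, we have $\chi\le w$ on $\cC'$. It remains to show that $\chi\le\varphi$ on $\cC\cap\cC'$. At points of $\cC\cap\partial_p\cC'$ we have $\chi\le\tilde w\le\varphi$. The other points of $\cC'\cap\partial_p\cC$ are not in $\partial_pQ$, so there $\chi\le w\le\varphi$. All remaining points belong to the cylinder determined by $s\vee s'$, $\tau\wedge\tau'$ and $\Pi\cap\Pi'$, whose parabolic boundary has just been treated. Lemma \ref{cons}(1) finishes the argument.

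Thus $u^*=\inf\cW$ is a subsolution with $u^*\le G$ on $\partial_pQ$. Symmetrically, there is an increasing limit $u_*$ of continuous subsolutions, each at most $G$ on $\partial_pQ$, which is a supersolution with $u_*\ge G$ on $\partial_pQ$. Theorem \ref{MP} gives $u^*\le u_*$. Applied to the two approximating sequences, it gives $u_*\le u^*$. Hence $u^*=u_*$ is a viscosity solution.
\end{proof}

By Lemma \ref{perron}, Theorem \ref{MP} and Dini's theorem, the solution $u$ has the following property:
\begin{equation}\label{dini}
\text{every upper class contains a sequence $(w_k)$ with $(w_k-u)^+\to0$ ucp.}
\end{equation}

\begin{theorem}\label{stab}
Assume $(\cA_1)$--$(\cA_5)$. Let $u^j$ be viscosity solutions for data $(F^j,\xi^j,\hat\xi^j,G^j)$ that satisfy $(\cA_1)$ and $(\cA_4)$ with the same $L$ and $M$. Suppose that $(\xi^j,\hat\xi^j,G^j)\to(\xi,\hat\xi,G)$ ucp, and that the supremum of $|F^j-F|$ over each compact set of $(x,J)$ tends to $0$ in $\bP\otimes dt$-measure. Then $u^j$ converges ucp to the solution $u$ of \eqref{eq}.
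\end{theorem}

\begin{proof}
Let $\cW$ consist of the continuous fields $w$ with $\xi\le w\le\hat\xi$, $w\ge G$ on $\partial_pQ$, and $(u^j-w)^+\to0$ ucp. Property (i) is clear. Given $w,\varphi,\cC$ as in (ii), put $\cC_k=\cC\cap\{t\le\varrho_k\}$ and
\[
D^j=\sup_{\partial_p\cC_k}(u^j-\varphi)^+\vee\sup_{\cC}(\xi^j-\xi)^+,\qquad
\eta^j_t=1_{\{t<\varrho_k\}}\sup_{x\in\overline\Pi}|F^j-F|(t,x,J\varphi(t,x)).
\]
Then $\limsup_jE|D^j|^2\le C\,\bP(\varrho_k<T)$, and $E\int_0^T|\eta^j|^2dt\to0$ by \eqref{loc} and dominated convergence. By \eqref{Y2} and \eqref{Y3}, $\varphi+\cY[D^j,\eta^j]$ is an upper barrier on $\cC_k$ for the $j$th problem and dominates $u^j$ on $\partial_p\cC_k$. It therefore dominates $u^j$ on $\cC_k$. Letting $j\to\infty$ and then $k\to\infty$, we find $\sup_\cC(u^j-\varphi)^+\to0$ in probability, which proves (ii). Now \eqref{dini} gives $(u^j-u)^+\to0$ ucp. The negative part is symmetric.
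\end{proof}

\section{Maximum principle for RBSPDE}

In this section $\cO$ is an arbitrary open set. From Section 3 we use only the definitions of cylinders, barriers and sub- and supersolutions.

\begin{theorem}\label{MP}
Assume $(\cA_1)$--$(\cA_4)$.
\begin{itemize}
\item[(1)] Let $u$ be a subsolution and $w$ a supersolution. If $u\le g\le w$ on $\partial_pQ$ for some continuous field $g$, then $u\le w$ on $Q$.
\item[(2)] Let $w$ be a continuous supersolution. Let $u$ be a subsolution for a nonlinearity $F'$ satisfying $(\cA_1)$ and continuous obstacles $\xi'\le\hat\xi'$. If $F'\le F+\eta$ for a bounded predictable process $\eta\ge0$, then a.s., for all $t$,
\[
\sup_{x\in\overline\cO}(u-w)^+(t,x)\le\cY_t[D,\eta],\qquad
D:=\sup_{\partial_pQ}(u-w)^+\vee\sup_Q(\xi'-\xi)^+\vee\sup_Q(\hat\xi'-\hat\xi)^+ .
\]
In particular, $\sup_Q(u-w)^+$ obeys the $L^\infty$ and $L^2$ bounds in \eqref{Y1}.
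\end{itemize}
\end{theorem}

\begin{proof}
Part (2) follows from (1). Put $Y=\cY[D,\eta]$. By \eqref{Y2} and \eqref{Y3}, adding $Y$ to an upper barrier for $(F,\xi)$ gives an upper barrier for $(F',\xi')$. Moreover $u-Y\le\hat\xi$. So $u-Y$ is a subsolution for $(F,\xi,\hat\xi)$ lying below $w$ on $\partial_pQ$, and we apply (1) with $g=w$.

We turn to (1). Enlarge $M$ so that it also bounds $u,w,g$. Throughout, $C$ depends only on $L,M,n,m,T$. Fix $\kappa\in(0,1)$ and put
\[
R=\frac{3M}\kappa+2,\qquad \cO_R=\overline\cO\cap\{|x|\le R\},\qquad \mathsf d(t,x)=(T-t)\wedge\operatorname{dist}(x,\partial\cO).
\]

\emph{Step 1. Approximation of the data.} By Dini's theorem for semicontinuous functions, $(u-g-\Lambda\mathsf d)^+$ and $(g-\Lambda\mathsf d-w)^+$ tend to $0$ uniformly on $[0,T]\times\cO_R$, a.s., as $\Lambda\to\infty$. Apply Lemma \ref{approx} to the $C(\cO_R)^3$-valued process $(g,\xi,\hat\xi)$, and replace the finitely many values $e_i$ in that lemma by nearby Lipschitz functions. We obtain a constant $\Lambda$, a process
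\[
\Xi_t=\int_0^th(s)\,dW_s\in\bR^d,\qquad h\text{ smooth and deterministic},
\]
and deterministic continuous functions $g_0,\xi_0,\hat\xi_0$ of $(t,y,x)\in[0,T]\times\bR^d\times\cO_R$. These functions are bounded by $M$ and $\Lambda$-Lipschitz in $x$, and, with $y=\Xi_t$,
\[
D:=\sup_{[0,T]\times\cO_R}\max\big\{(u-g_0-\Lambda\mathsf d)^+,\ (g_0-\Lambda\mathsf d-w)^+,\ |\xi-\xi_0|,\ |\hat\xi-\hat\xi_0|\big\}
\]
satisfies $ED^2\le\kappa^2$.

We fix the penalization in $x$ \emph{before} approximating $F$. By concavity, $\varpi(s)\le\kappa+C_\kappa s$ for some $C_\kappa$. Choose an integer $l$ so large that $\epsilon_0:=12M/l\le1$ and
\begin{equation}\label{eps}
C_\kappa\big(4\epsilon_0+(1+M)\sqrt{\epsilon_0}\big)+\frac{3C_\kappa^2\epsilon_0}{2\kappa}\le\kappa .
\end{equation}
Let $\alpha_j=2^j\alpha_0$ for $0\le j\le l$, where $\alpha_0=(4M^2+4\Lambda^2+C_1)/\kappa$. Here $C_1$ is a large constant of the same type as $C$, determined in Step 4.

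The deterministic functions $H(x,J)$ satisfying $(\cA_1)$ and $(\cA_3)$ form a closed bounded convex set $\mathcal H$ in the separable Banach space of continuous $H$ with $H/(1+|x|+|J|)^2\to0$ at infinity. Apply Lemma \ref{approx} to the $\mathcal H$-valued process $F$, appending the new Wiener integrals to $\Xi$. This gives
\[
F_0(t,y,x,J)=\sum_i\lambda_i(t,y)H_i(x,J),\qquad F_0(t,y,\cdot,\cdot)\in\mathcal H,
\]
with finitely many continuous $\lambda_i$. Put
\[
\eta_t=\sup\Big(|F(t,x,J)-F_0(t,\Xi_t,x,J)|-\alpha_l^{-3}(|z|^2+|N|^2)\Big)^+,
\]
the supremum being over $x\in\cO_R$ and all $J$ with $|r|+|p|+|P|\le\alpha_l^2$. Since $|F-F_0|\le2L(1+|J|)$, only a compact set of $(x,J)$, independent of $F_0$, contributes. So $\eta$ is bounded, and we can choose $F_0$ such that $E\int_0^T\eta^2dt\le\kappa^2$. Let $Y=\cY[D,\eta]$. By \eqref{Y1},
\begin{equation}\label{smallY}
E\sup_tY_t^2\le C\kappa^2 .
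\end{equation}

\emph{Step 2. Deterministic envelopes.} Write $\zeta=(t,y,x)$ for points of $\Sigma=[0,T]\times\bR^d\times\cO_R$. Let $U$ be the smallest upper semicontinuous function $U\ge-M$ on $\Sigma$, and $V$ the largest lower semicontinuous function $V\le M$ on $\Sigma$, such that a.s.
\begin{equation}\label{env}
u(t,x)-Y_t\le U(t,\Xi_t,x),\qquad w(t,x)+Y_t\ge V(t,\Xi_t,x)\qquad\text{on }[0,T]\times\cO_R .
\end{equation}
They exist because, by Lindel\"of's theorem, the infimum of a family of upper semicontinuous functions on $\Sigma$ is the infimum of a countable subfamily. By \eqref{Y2} and extremality, $|U|,|V|\le M$ and
\begin{equation}\label{bounds}
U\le(g_0+\Lambda\mathsf d)\wedge\hat\xi_0,\qquad V\ge(g_0-\Lambda\mathsf d)\vee\xi_0 .
\end{equation}

A second order jet at $\zeta$ consists of a gradient $(a,q,p)\in\bR\times\bR^d\times\bR^n$ and a Hessian $\mathbf X\in\mathbb S^{1+d+n}$. We associate with it
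\begin{equation}\label{red}
z=h(t)^\top q,\qquad P=\mathbf X_{xx},\qquad N=\mathbf X_{xy}h(t),\qquad A=h(t)^\top\mathbf X_{yy}h(t).
\end{equation}
For the jet of a $C^2$ function $\psi$, the test field $\varphi=\psi(t,\Xi_t,x)$ has $\dt\varphi=a+\frac12\tr A$ and $J\varphi=(\psi,p,P,z,N)$. Let $\overline{\mathcal J}^{2,\pm}$ denote the closed semijets relative to $\Sigma$, as in \cite{CIL}.

Suppose that $\mathsf d(t,x)>0$ and $|x|<R$. We claim that if $r:=U(\zeta)>\xi_0(\zeta)$, then every jet in $\overline{\mathcal J}^{2,+}U(\zeta)$ with $|r|+|p|+|P|<\alpha_l^2$ satisfies
\begin{equation}\label{sub}
a+\tfrac12\tr A+F_0(\zeta,r,p,P,z,N)+\alpha_l^{-3}(|z|^2+|N|^2)\ge0 .
\end{equation}
Likewise, if $r:=V(\zeta)<\hat\xi_0(\zeta)$, then every jet in $\overline{\mathcal J}^{2,-}V(\zeta)$ with $|r|+|p|+|P|<\alpha_l^2$ satisfies
\begin{equation}\label{super}
a+\tfrac12\tr A+F_0(\zeta,r,p,P,z,N)-\alpha_l^{-3}(|z|^2+|N|^2)\le0 .
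\end{equation}

We prove \eqref{sub}; the other inequality is symmetric. The hypotheses are open conditions and $F_0$ is continuous. So it suffices to treat the jet of a bounded $C^2$ function $\psi$ such that $U-\psi$ has a strict local maximum, equal to $0$, at $\zeta_0=(t_0,y_0,x_0)$. Suppose \eqref{sub} fails. Let $\mathcal N$ be the set of $\zeta\in\Sigma$ with $|t-t_0|\vee|y-y_0|\vee|x-x_0|\le\rho$, and let $\partial\mathcal N$ be the part where equality holds. For small $\rho$ and then small $c>0$, the set $\mathcal N$ lies in $\{\mathsf d>0,\ |x|<R\}$, and $\psi_c=\psi-c$ has the following properties:
\begin{itemize}
\item on $\mathcal N$, the left side of \eqref{sub} computed for $\psi_c$ is negative;
\item on $\mathcal N$, $\psi_c>\xi_0$ and $|\psi_c|+|\nabla_x\psi_c|+|D_x^2\psi_c|<\alpha_l^2$;
\item on $\partial\mathcal N$, $U\le\psi_c$.
\end{itemize}
Put $\varphi=\psi_c(t,\Xi_t,x)+Y_t$. By the definition of $\eta$, \eqref{Y2} and \eqref{Y3}, we have $\bF\varphi\le0$ and $\varphi\ge\xi$ whenever $(t,\Xi_t,x)\in\mathcal N$. By \eqref{env}, $u\le\varphi$ whenever $(t,\Xi_t,x)\in\partial\mathcal N$.

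For rational $s$ with $|s-t_0|<\rho$, consider the cylinder that starts at $s$, has base $B_\rho(x_0)$ and ends at
\[
\tau_s=(t_0+\rho)\wedge\inf\{t\ge s^+:|\Xi_t-y_0|\ge\rho\}.
\]
We use negative $s$ only if $|y_0|<\rho$. On each of these cylinders $\varphi$ is an upper barrier that dominates $u$ on the parabolic boundary, and hence on the whole cylinder. There are countably many of them, and they cover all $(\omega,t,x)$ with $(t,\Xi_t,x)\in\mathcal N\setminus\partial\mathcal N$. Replacing $U$ by $U\wedge\psi_c$ on the relatively open set $\mathcal N\setminus\partial\mathcal N$ therefore preserves \eqref{env}, upper semicontinuity and the bound $U\ge-M$. It lowers the value at $\zeta_0$, contrary to minimality. This proves the claim.

\emph{Step 3. Choice of a maximum point.} We shall show that, for a constant $K$ of the same type as $C$,
\begin{equation}\label{goal}
U-V\le\kappa\langle x\rangle+K\kappa(T-t)\qquad\text{on }\Sigma.
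\end{equation}
Suppose not. Choose $\nu>0$ with $\nu\sup_t(1+|h(t)|^2)\le\kappa$, so small that $U-V-\kappa\langle x\rangle-K\kappa(T-t)-\nu\langle y\rangle$ takes a value $c_*>0$. For $0\le j\le l$ and $\beta\ge1$ define
\begin{align*}
U_j(\zeta)&=U(\zeta)+\frac{\kappa}{\alpha_j}U(\zeta)^2-\kappa\langle x\rangle-\nu\langle y\rangle-K\kappa(T-t),\\
\Phi_j(\zeta,\zeta')&=U_j(\zeta)-V(\zeta')-\frac{\alpha_j}2|x-x'|^2-\frac\beta2\big(|t-t'|^2+|y-y'|^2\big).
\end{align*}
The maximum $\Phi_j^*(\beta)$ over $\Sigma^2$ lies in $[c_*,3M]$ and is attained in a compact set independent of $\beta$. It is nonincreasing in $j$ and in $\beta$. Below, $o(1)$ refers to $\beta\to\infty$ with all other parameters fixed. At a maximum point of $\Phi_j$, $j\ge1$,
\begin{equation}\label{beta}
\beta\big(|t-t'|^2+|y-y'|^2\big)\le4\big(\Phi_j^*(\beta/2)-\Phi_j^*(\beta)\big)=o(1),\qquad
\alpha_j|x-x'|^2\le4\big(\Phi^*_{j-1}(\beta)-\Phi^*_j(\beta)\big).
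\end{equation}
For each $\beta$ choose $j\in\{1,\dots,l\}$ with $\Phi^*_{j-1}-\Phi^*_j\le3M/l$, and a maximum point $(\zeta,\zeta')$ of $\Phi_j$. Write $\alpha=\alpha_j$ and $\delta=\kappa/\alpha$. Since $\delta M^2\le\kappa/2$, we have
\begin{equation}\label{point}
\alpha|x-x'|^2\le\epsilon_0,\qquad U(\zeta)-V(\zeta')\ge c_*+\frac\kappa2+\frac\alpha2|x-x'|^2 .
\end{equation}
If $\mathsf d(t,x)=0$, $\mathsf d(t',x')=0$, $U(\zeta)\le\xi_0(\zeta)$ or $V(\zeta')\ge\hat\xi_0(\zeta')$, then \eqref{bounds} gives
\[
U(\zeta)-V(\zeta')\le2\Lambda|x-x'|+o(1)\le\frac\alpha2|x-x'|^2+\frac\kappa2+o(1).
\]
For large $\beta$ all four cases are thus excluded by \eqref{point}. Also $\kappa\langle x\rangle\le3M$ and $|x-x'|\le1$, so $|x|,|x'|<R$. Hence Step 2 applies at $\zeta$ and at $\zeta'$.

\emph{Step 4. Coercivity in $v$ and $\nabla v$.} Lemma \ref{sums} provides jets in $\overline{\mathcal J}^{2,+}U_j(\zeta)$ and $\overline{\mathcal J}^{2,-}V(\zeta')$ with the common gradient
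\[
(a,q,p)=\big(\beta(t-t'),\ \beta(y-y'),\ \alpha(x-x')\big).
\]
Let $(z,P,N,A)$ and $(z',P',N',A')$ be the quantities \eqref{red} for these jets, formed with $h(t)$ and $h(t')$. Then $|p|\le\sqrt\alpha$ and $-3\alpha I\le P,P'\le3\alpha I$, and $z-z'=o(1)$ by \eqref{beta}. Insert the vectors $(0,h(t)k,e)$ and $(0,h(t')k,e')$ in the upper inequality of Lemma \ref{sums}. This gives \eqref{matrix}, with $3\alpha$ in place of $\alpha$, for
\[
B=A-A'-3\beta|h(t)-h(t')|^2I=A-A'+o(1).
\]
With $r'=V(\zeta')$, put
\[
\Delta=F_0(t,y,x,r',p,P,z,N)-F_0(t,y,x',r',p,P',z,N')+\tfrac12\tr B .
\]
By $(\cA_3)$, \eqref{point}, Young's inequality and \eqref{eps},
\begin{equation}\label{first}
\Delta\le\varpi_*:=\varpi\big(4\alpha|x-x'|^2+|x-x'|(1+M+|z|)\big)\le2\kappa+\frac\delta6|z|^2 .
\end{equation}

We need a second bound for $\Delta$. Take $e=Nk/(6\alpha)$ and $e'=0$ in \eqref{matrix}, and use $P\ge-3\alpha I$. This gives $Bk\cdot k\le-|Nk|^2/(6\alpha)$. The choice $e=0$, $e'=-N'k/(6\alpha)$ gives the same for $N'$. Hence
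\[
\tfrac12\tr B\le-\frac{|N|^2+|N'|^2}{24\alpha}.
\]
Now apply $(\cA_3)$ with all five matrices equal to zero, and use the Lipschitz continuity of $F_0$ in $(P,N)$:
\begin{equation}\label{second}
\Delta\le\varpi_*+L\big(|P|+|P'|+|N|+|N'|\big)+\tfrac12\tr B\le\varpi_*+C\alpha-\frac{|N|^2+|N'|^2}{48\alpha}.
\end{equation}
Average the bounds $\Delta\le\varpi_*$ and \eqref{second} with weights $1-\delta$ and $\delta$. Since $\delta\alpha=\kappa$, \eqref{first} yields
\begin{equation}\label{gain}
\Delta\le C\kappa+\frac\delta6|z|^2-\frac{\delta}{48\alpha}\big(|N|^2+|N'|^2\big).
\end{equation}
No constant here depends on $d$, $h$ or $F_0$.

Next we convert the jet of $U_j$ into a jet of $U$. Adding the jet of $\kappa\langle x\rangle+\nu\langle y\rangle+K\kappa(T-t)$ gives a closed superjet of $U+\delta U^2$, with components
\[
a_1=a-K\kappa,\qquad N_1=N,\qquad |p_1-p|+|P_1-P|+|z_1-z|+|\tr A_1-\tr A|\le C\kappa .
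\]
Put $r=U(\zeta)$ and $\ell=1+2\delta r\in[\frac12,\frac32]$. The map $s\mapsto s+\delta s^2$ is an increasing diffeomorphism near $[-M,M]$. By the chain rule, $\overline{\mathcal J}^{2,+}U(\zeta)$ contains a jet with
\begin{gather*}
p_2=\frac{p_1}\ell,\qquad z_2=\frac{z_1}\ell,\qquad P_2=\frac{P_1}\ell-\frac{2\delta}{\ell^3}p_1p_1^\top,\qquad N_2=\frac N\ell-\frac{2\delta}{\ell^3}p_1z_1^\top,\\
\ell\big(a_2+\tfrac12\tr A_2\big)=a_1+\tfrac12\tr A_1-\frac{\delta}{\ell^2}|z_1|^2\le a+\tfrac12\tr A-K\kappa+C\kappa-\frac\delta3|z|^2 .
\end{gather*}
Introduce
\[
\mathcal I=\delta|z|^2+\frac\delta\alpha\big(|N|^2+|N'|^2\big),\qquad\text{so that}\qquad |z|^2+|N|^2+|N'|^2\le\frac{\alpha^2}\kappa\,\mathcal I .
\]
From $|\ell-1|\le C\delta$, $|p|^2\le\alpha$ and $|P|\le C\alpha$ we get
\[
\big|\ell F_0(\zeta,r,p_2,P_2,z_2,N_2)-F_0(\zeta,r,p,P,z,N)\big|\le C\big(\kappa+\delta\sqrt\alpha\,|z|+\delta|N|\big)\le C\big(\kappa+\sqrt{\kappa\mathcal I}\big),
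\]
and $|z_2|^2+|N_2|^2\le C(1+|z|^2+|N|^2)$. Both $|r|+|p_2|+|P_2|$ and $|r'|+|p|+|P'|$ are at most $C\alpha$, which is less than $\alpha_l^2$ if $C_1$ is large. So \eqref{sub}, multiplied by $\ell$, and \eqref{super} give
\begin{align*}
K\kappa&\le a+\tfrac12\tr A+F_0(t,y,x,r,p,P,z,N)-\frac\delta3|z|^2+C\big(\kappa+\sqrt{\kappa\mathcal I}\big)+\frac C{\alpha^3}\Big(1+\frac{\alpha^2}\kappa\mathcal I\Big),\\
0&\ge a+\tfrac12\tr A'+F_0(t,y,x',r',p,P',z,N')-\Big(\frac C{\alpha^3}+o(1)\Big)\Big(1+\frac{\alpha^2}\kappa\mathcal I\Big).
\end{align*}
In the second line we replaced $(t',y',z')$ by $(t,y,z)$. This changes $F_0$ by at most $o(1)(1+|J|)$, because the $\lambda_i$ are uniformly continuous on compact sets.

Subtract the two inequalities. Since $r>r'$ and $F_0$ is nonincreasing in $r$, \eqref{gain} yields
\[
K\kappa\le C\big(\kappa+\sqrt{\kappa\mathcal I}\big)-\frac{\mathcal I}{48}+\Big(\frac{C}{\alpha\kappa}+o(1)\Big)\mathcal I+o(1).
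\]
Recall that $\alpha\kappa\ge C_1$. If $C_1$ and $\beta$ are large, the last bracket is at most $1/96$. Young's inequality then gives $K\kappa\le C_2\kappa+o(1)$, where $C_2$ is of the same type as $C$ and does not depend on $K$. For $K=C_2+1$ this is a contradiction, and \eqref{goal} is proved.

\emph{Step 5. Conclusion.} By \eqref{env} and \eqref{goal}, a.s.
\[
u-w\le2Y+\kappa\langle x\rangle+K\kappa T\qquad\text{on }[0,T]\times\cO_R .
\]
As $\kappa\to0$ we have $R\to\infty$, and $\sup_tY_t\to0$ in $L^2$ by \eqref{smallY}. Hence $u\le w$ on $Q$.
\end{proof}

\section{Zero-sum games with random coefficients}

Let $\cO=\bR^n$, and let $\Theta$ and $\Gamma$ be compact metric spaces. Let $b,\sigma,f$ be bounded functions of $(\omega,t,x,\theta,\gamma)$ that are predictable, continuous in $(\theta,\gamma)$ and uniformly Lipschitz in $x$. Let $\xi,\hat\xi,G$ satisfy $(\cA_4)$ and be uniformly Lipschitz in $x$. Since degeneracy is allowed, any additional noise can be included in $W$. The state is
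\[
dX_s=b(s,X_s,\theta_s,\gamma_s)\,ds+\sigma(s,X_s,\theta_s,\gamma_s)\,dW_s,\qquad X_t=x .
\]
The maximizer chooses a predictable control $\theta$ and a stopping time $\tau$ with values in $[t,T]$. The minimizer chooses $\gamma$ and $\hat\tau$ likewise. The payoff is
\begin{multline*}
\mathcal R=E_t\Big[\int_t^{\tau\wedge\hat\tau}f(s,X_s,\theta_s,\gamma_s)\,ds+\xi(\tau,X_\tau)1_{\{\tau<\hat\tau\}}\\
+\hat\xi(\hat\tau,X_{\hat\tau})1_{\{\hat\tau\le\tau,\,\hat\tau<T\}}+G(T,X_T)1_{\{\tau=\hat\tau=T\}}\Big].
\end{multline*}

We use positional strategies in the manner of Krasovskii and Subbotin \cite{KS}. A \emph{feedback strategy} of the minimizer consists of a partition $\{t_i\}$ of $[t,T]$, a $\mathscr P\otimes\mathcal B(\bR^n)$-measurable map $\hat\gamma$ into $\Gamma$, and sets $\mathcal S_i\in\cF_{t_i}\otimes\mathcal B(\bR^n)$. The player uses $\gamma_s=\hat\gamma(s,X_{t_i})$ on $(t_i,t_{i+1}]$ and stops at the first $t_i$ with $(\omega,X_{t_i})\in\mathcal S_i$, or else at $T$. Feedback strategies of the maximizer are defined in the same way. Put
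\[
V^+(t,x)=\essinf_{\text{feedback }(\gamma,\hat\tau)}\ \esssup_{(\theta,\tau)}\mathcal R,\qquad
V^-(t,x)=\esssup_{\text{feedback }(\theta,\tau)}\ \essinf_{(\gamma,\hat\tau)}\mathcal R,
\]
where the inner extrema run over all controls and stopping times. Finally, let
\[
H^{\theta,\gamma}(t,x,J)=\tfrac12\sigma\sigma^\top:P+\sigma:N+b\cdot p+f,\qquad
F^+=\min_\gamma\max_\theta H^{\theta,\gamma},\qquad F^-=\max_\theta\min_\gamma H^{\theta,\gamma}.
\]
By Remark \ref{rem} and Theorem \ref{EU}, equation \eqref{eq} with $F=F^\pm$ has a unique viscosity solution $u^\pm$.

\begin{theorem}\label{game}
For every $(t,x)$, almost surely,
\[
u^-(t,x)\le V^-(t,x)\le V^+(t,x)\le u^+(t,x).
\]
In particular, if $F^+=F^-$, then the game has a value, and the value is the unique viscosity solution of \eqref{eq}.
\end{theorem}

\begin{proof}
Two feedback strategies can be played against each other by solving the state equation along the common refinement of their partitions. Hence $V^-\le V^+$. We prove $V^+\le u^+$. The argument does not depend on which obstacle is paid at simultaneous stopping, so the first inequality follows by symmetry.

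Fix a sequence of partitions $\pi=\{t_i\}$ of $[0,T]$ that contain $t$, with $|\pi|\to0$. Following \cite{FS}, define $V^\pi(T,\cdot)=G(T,\cdot)$ and, backward in time,
\begin{gather*}
\mathcal T_i(x)=\essinf_\gamma\esssup_\theta E_{t_i}\Big[V^\pi(t_{i+1},X_{t_{i+1}})+\int_{t_i}^{t_{i+1}}f\,ds\Big],\qquad X_{t_i}=x,\\
V^\pi(t_i,x)=\xi(t_i,x)\vee\big(\hat\xi(t_i,x)\wedge\mathcal T_i(x)\big).
\end{gather*}
Here both extrema run over predictable controls. By induction, the conditional expectation is Lipschitz in $x$, uniformly in the controls. So $\mathcal T_i$ has a Lipschitz version, and the formula extends to $\cF_{t_i}$-measurable starting points. Controls can be pasted along countable $\cF_{t_i}$-measurable partitions of $\Omega$. Therefore both extrema are attained up to any positive constant.

\emph{Step 1.} Divide $\bR^n$ into countably many small cells. On $(t_i,t_{i+1}]$ let the minimizer use a nearly optimal control for a fixed point of the cell containing $X_{t_i}$. Let $\hat\tau$ be the first grid time at which $V^\pi=\hat\xi$ along $X$, or $T$ if there is none. This is a feedback strategy. Where $V^\pi<\hat\xi$ we have $V^\pi\ge\mathcal T_i$. So, against any $\theta$, the sequence $V^\pi(t_i,X_{t_i})+\int_t^{t_i}f\,ds$ is a supermartingale until $\hat\tau$, up to a total error that we can make smaller than $|\pi|$.

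If the maximizer stops first, round $\tau$ up to the next grid time and use $\xi\le V^\pi$ there. Since $\xi$ is bounded, continuous and Lipschitz in $x$, rounding changes $\mathcal R$ by at most a random variable that does not depend on the controls or on $\tau$ and tends to $0$ in $L^1$. Thus $(V^+-V^\pi)^+(t,x)\to0$ in probability.

\emph{Step 2.} Let $\cW$ consist of the continuous fields $w$ with $\xi\le w\le\hat\xi$ and $w(T,\cdot)\ge G(T,\cdot)$ such that, for every $R$,
\[
\max_i\sup_{|x|\le R}(V^\pi-w)^+(t_i,x)\to0\quad\text{in probability}.
\]
By Step 1 and \eqref{dini}, it suffices to show that $\cW$ is an upper class for $F^+$. Property (i) is clear. Let $w,\varphi,\cC$ be as in (ii). Choose a measurable minimizer $\hat\gamma(s,x)$ of $\gamma\mapsto\max_\theta H^{\theta,\gamma}(s,x,J\varphi(s,x))$.

Start at $(t_i,x)$, and work on the event that this point belongs to $\cC$. On each $(t_j,t_{j+1}]$, $j\ge i$, use $\gamma_s=\hat\gamma(s,X_{t_j})$ and a nearly optimal reply $\theta$ in the formula for $\mathcal T_j(X_{t_j})$. Let $\varrho$ be the first time $s\ge t_i$ at which $(s,X_s)\in\partial_p\cC$, or $s\ge\varrho_k$, or $s$ is a grid time with $V^\pi(s,X_s)=\xi(s,X_s)$. Let $\varrho'$ be the first grid time not less than $\varrho$. Where $V^\pi>\xi$ we have $V^\pi\le\mathcal T_j$, and so
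\[
V^\pi(t_i,x)\le E_{t_i}\Big[V^\pi(\varrho',X_{\varrho'})+\int_{t_i}^{\varrho'}f\,ds\Big]+|\pi| .
\]
The drift of $\varphi(s,X_s)+\int^sf$ is $\dt\varphi+H^{\theta_s,\gamma_s}(s,\cdot,J\varphi)$, evaluated at $X_s$. Before $\varrho$, this expression is nonpositive when evaluated at $X_{t_j}$ instead. By \eqref{loc} and \eqref{osc},
\[
(V^\pi-\varphi)(t_i,x)\le E_{t_i}\big[V^\pi(\varrho',X_{\varrho'})-\varphi(\varrho,X_\varrho)\big]+\epsilon_k(\pi),
\]
where $\epsilon_k(\pi)$ is deterministic, independent of $(i,x)$, and tends to $0$ with $|\pi|$.

Consider the quantity in brackets on $\{\varrho_k=T\}$. It is nonpositive if we stopped on the obstacle or at time $T$. Otherwise $\varphi\ge w$ at $(\varrho,X_\varrho)$. In that case, if $2\osc_\pi X\le|\pi|^{1/8}\le1$, it is at most
\[
Z_\pi=\max_j\sup_{|x|\le R}(V^\pi-w)^+(t_j,x)+\sup|w(s,x)-w(s',x')| .
\]
Here $R$ is such that $\Pi\subset B_{R-1}(0)$, and the last supremum is over $|x|,|x'|\le R$, $|s-s'|\le|\pi|$ and $|x-x'|\le|\pi|^{1/8}$. We have $Z_\pi\to0$ in $L^1$. Using \eqref{osc} once more, we obtain
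\[
(V^\pi-\varphi)(t_i,x)\le E_{t_i}\big[Z_\pi+C1_{\{\varrho_k<T\}}\big]+C|\pi|^{1/2}+\epsilon_k(\pi)\qquad\text{on }\cC,
\]
with $C$ independent of $k$. By continuity this holds simultaneously for all $x$. Apply Doob's maximal inequality, and let $|\pi|\to0$ and then $k\to\infty$. The supremum of $(V^\pi-\varphi)^+$ over the points of $\cC$ with grid times tends to $0$ in probability. This proves (ii).
\end{proof}

\appendix
\section{Auxiliary lemmas}

The first lemma is the theorem of sums \cite[Theorem 3.2 and (3.10)]{CIL}, after the change of variables $\zeta\mapsto\mathbf M^{1/2}\zeta$. In Section 4 it is used with $\mathbf M=\operatorname{diag}(\beta I_{1+d},\alpha I_n)$.

\begin{lemma}\label{sums}
Let $\Sigma$ be a locally compact subset of a Euclidean space, let $U$ and $-V$ be upper semicontinuous on $\Sigma$, and let $\mathbf M$ be symmetric and positive definite. Suppose that $U(\zeta)-V(\zeta')-\frac12\mathbf M(\zeta-\zeta')\cdot(\zeta-\zeta')$ has a maximum at $(\zeta,\zeta')$. Then there are symmetric matrices $\mathbf X,\mathbf X'$ with
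\[
(\mathbf M(\zeta-\zeta'),\mathbf X)\in\overline{\mathcal J}^{2,+}U(\zeta),\qquad(\mathbf M(\zeta-\zeta'),\mathbf X')\in\overline{\mathcal J}^{2,-}V(\zeta'),
\]
such that, for all vectors $\mathbf e,\mathbf e'$,
\[
-3(\mathbf{Me}\cdot\mathbf e+\mathbf{Me}'\cdot\mathbf e')\le\mathbf{Xe}\cdot\mathbf e-\mathbf X'\mathbf e'\cdot\mathbf e'\le3\mathbf M(\mathbf e-\mathbf e')\cdot(\mathbf e-\mathbf e').
\]
\end{lemma}

\begin{lemma}\label{approx}
Let $\mathcal K$ be a closed bounded convex subset of a separable Banach space, let $\phi$ be a predictable $\mathcal K$-valued process, and let $\epsilon>0$. There are a smooth function $h:[0,T]\to\bR^{d\times m}$, finitely many $e_i\in\mathcal K$, and continuous functions $\lambda_i\ge0$ on $[0,T]\times\bR^d$ with $\sum_i\lambda_i=1$, such that
\[
\phi^0_t=\sum_i\lambda_i\Big(t,\int_0^th\,dW\Big)e_i
\]
satisfies $E\int_0^T\|\phi-\phi^0\|^2dt<\epsilon$. If $\phi$ is continuous, one can achieve $E\sup_t\|\phi_t-\phi^0_t\|^2<\epsilon$.
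\end{lemma}

\begin{proof}
Extend $\phi$ to negative times by a fixed element of $\mathcal K$. The averages of $\phi$ over $[t-\rho,t]$ are continuous, adapted and $\mathcal K$-valued, and converge to $\phi$ in $L^2(\bP\otimes dt)$ as $\rho\to0$. So we may assume that $\phi$ is continuous.

Let $\chi_j$ be the hat functions of a fine grid of $[0,T]$, and let $s_j$ be the left endpoint of the support of $\chi_j$. Then $\sum_j\chi_j(t)\phi_{s_j}$ approximates $\phi$ in the required norm. Approximate $\phi_{s_j}$ in $L^2$ by $\sum_i1_{A_{ij}}e_{ij}$, where $(A_{ij})_i$ is a finite $\cF_{s_j}$-measurable partition and $e_{ij}\in\mathcal K$.

The integrals $\int k\cdot dW$ with $k\in C_c^\infty((0,s_j);\bR^m)$ generate $\cF_{s_j}$ up to null sets. So the vector $(1_{A_{ij}})_i$ is an $L^2$ limit of continuous functions of finitely many of them. After projection, these functions take values in the simplex. On the support of $\chi_j$, each such integral equals $\int_0^tk\cdot dW$. Take all the functions $k$ that occur as the rows of $h$.
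\end{proof}

\begin{proof}[Proof of Lemma \ref{cons}]
(1) Put $e=\chi-\varphi$. Let $F^\epsilon$ be a mollification of $F$ in $J$ with $|F^\epsilon-F|\le\epsilon$. It still satisfies $(\cA_2)$. Define bounded $\mathscr P\otimes$Borel measurable coefficients by
\[
\mathbf c=(c,b,a,\nu,\sigma)(t,x)=\int_0^1D_JF^\epsilon(t,x,J\varphi+\lambda Je)\,d\lambda .
\]
Then $\dt e+\mathbf c\cdot Je\ge-2\epsilon$ on $\cC$. Differentiating $(\cA_2)$ along matrices of rank one gives $ap\cdot p+p\cdot\sigma k+\frac12|k|^2\ge0$ for all $p,k$. That is, $2a\ge\sigma\sigma^\top$.

Fix $t_0\in[0,T]$ with $t_0>s$, a point $x_0\in\Pi$, and a partition $\pi=\{t_i\}$ of $[t_0,T]$. Enlarge the probability space by an independent $n$-dimensional Brownian motion $W'$. Starting from $X_{t_0}=x_0$ and $\mathcal E_{t_0}=1$, solve
\[
dX=(b-\sigma\nu)\,dt+\sigma\,dW+(2a-\sigma\sigma^\top)^{1/2}dW',\qquad d\mathcal E=\mathcal E\,(c\,dt+\nu\cdot dW)
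\]
until $X$ leaves $\Pi$, with the coefficients evaluated at $(t,X_{t_i})$ for $t\in(t_i,t_{i+1}]$. By It\^o's formula, $\mathcal E_te(t,X_t)$ has drift
\[
\mathcal E_t\big[\dt e(t,X_t)+\mathbf c(t,X_{t_i})\cdot Je(t,X_t)\big].
\]
Work on $\{t_0\le\tau\}$, and stop when $(t,X_t)\in\partial_p\cC$ or $t\ge\varrho_k$, where $\varrho_k$ localizes $e$. The bracket would be at least $-2\epsilon$ if $X_t$ were replaced by $X_{t_i}$. The cost of this replacement is controlled by \eqref{loc}, \eqref{osc} and $E_{t_0}\sup_t\mathcal E_t^2\le C$. Since $e$ is bounded and $e\le0$ on $\partial_p\cC$, letting $|\pi|\to0$ gives
\[
e(t_0,x_0)\le C\,\bP(\varrho_k<T\,|\,\cF_{t_0})^{1/2}+C\epsilon\qquad\text{on }\{t_0\le\tau\}.
\]
Let $k\to\infty$ and $\epsilon\to0$, and use the continuity of $e$.

(2) We use the optimal stopping argument of \cite{EKTZ}. Let $\varphi$ be an upper barrier on $\cC$ with $u\le\varphi$ on $\partial_p\cC$. Let $\lambda_\epsilon$ be as in the proof of Lemma \ref{perron}, and put
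\[
\varphi_\epsilon=\varphi+\lambda_\epsilon+\epsilon(T+1-t),\qquad \phi_t=1_{\{s<t\le\tau\}}\max_{x\in\overline\Pi}(u-\varphi_\epsilon)^+(t,x).
\]
The process $\phi$ is bounded, adapted and continuous, and $\phi_T=0$. By \cite{EKPPQ}, there are a bounded process $Y\ge\phi$, a square integrable $Z$, and a continuous nondecreasing $K$ with $K_0=0$, such that
\[
Y_t=\int_t^TL|Z|\,dr+K_T-K_t-\int_t^TZ\cdot dW,\qquad\int_0^T(Y-\phi)\,dK=0 .
\]
Let $\tau_1=T\wedge\inf\{t:K_t\ge1\}$ and $\tau_*=\inf\{t:Y_t=\phi_t\}$, so that $K_{\tau_*}=0$. On $\cC'=\cC\cap\{t\le\tau_1\}$, the test field $\varphi'=\varphi_\epsilon+(Y+K)_{t\wedge\tau_1}$ satisfies $\varphi'\ge u$, $\bF\varphi'\le-\epsilon$ and $\varphi'\ge\xi+\epsilon$. On $\{\phi_{\tau_*}>0\}$ it touches $u$ at time $\tau_*$, at a point of $\cC'\setminus\partial_p\cC'$. By hypothesis this event is null. Hence $Y_{\tau_*}=0$, and so $Y_0=0$. The nonnegative supermartingale $Y$ therefore vanishes, which gives $u\le\varphi_\epsilon$ on $\cC$. Let $\epsilon\to0$.
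\end{proof}

\end{document}
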